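\documentclass[preprint,11pt,numbers,nopreprintline]{elsarticle}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\journal{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\pto}{\xrightarrow{\Pp}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ccyc}{c_{\mathrm{cyc}}}
\newcommand{\Fb}{\overline F}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\cS}{\mathcal S}
\newcommand{\lh}{\hat\lambda}

\begin{document}
\begin{frontmatter}
\title{How heavy must losses be for the deepest drawdown to be the longest?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Where does the deepest drawdown of a random walk stop being the longest? Wu showed that the two episodes coincide with probability tending to one for regularly varying losses, and are eventually distinct for losses with an exponential moment. We locate the transition, within a class that contains lognormal tails, heavy Weibull tails and all regularly varying tails of index greater than one. Let $r$ be the smoothed hazard rate of the losses. Assuming only a first moment for the gains, the leading ranks agree with probability tending to one if and only if $x\,\Ee\min(1,r(x)^2X_1^2)\to0$. Under finite variance, the duration rank of the deepest episode has an explicit mixed geometric limit at the boundary, and we find its growth rate beyond it. We also give necessary and sufficient tests for eventual agreement almost surely, under finite variance, and for eventual separation almost surely, under a third moment. For Weibull losses of shape $\kappa$ there are two thresholds. The deepest drawdown is the longest eventually almost surely exactly when $\kappa<1/4$, and with probability tending to one exactly when $\kappa<1/2$. The two are eventually distinct almost surely exactly when $\kappa>1/2$.
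\end{abstract}
\end{frontmatter}

\section{Introduction}

A drawdown begins when an investment falls below its running peak and ends when that peak is regained. Its severity can be judged by its depth or by its duration, and the two standards need not select the same episode. Wu~\cite{Wu} compared them for a random walk with iid increments of positive mean $\mu$. Let $R_n$ be the rank by duration of the deepest of the first $n$ episodes. The main results of \cite{Wu} state that $R_n>1$ eventually almost surely when losses have an exponential moment, and that $\Pp(R_n=1)\to1$ when the loss tail is regularly varying with index greater than one.

These cases leave out lognormal and heavy Weibull losses, so they do not show where agreement ends. They also leave open whether agreement can hold almost surely. We answer both questions by necessary and sufficient conditions. For the loss tail $e^{-x^\kappa}$, bounded gains and variance $\sigma^2$, the results are as follows.
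\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
Shape & Duration rank of the deepest episode\\
\hline
$0<\kappa<1/4$ & $R_n=1$ eventually, almost surely\\
$1/4\le\kappa<1/2$ & $\Pp(R_n=1)\to1$, but $R_n>1$ infinitely often almost surely\\
$\kappa=1/2$ & $R_n$ converges in law to a nondegenerate mixed geometric variable\\
$1/2<\kappa<1$ & $R_n\to\infty$ almost surely, and $\log R_n/(\log n)^{2-1/\kappa}\pto\kappa^2\sigma^2/(2\mu)$\\
\hline
\end{tabular}
\end{center}
The remaining range $\kappa\ge1$ is covered by \cite[Theorem~1]{Wu}. In every row of the table a deep episode is caused by one large loss, so this mechanism alone does not force agreement. What matters is the size of the fluctuations during recovery, relative to the gaps between the largest losses.

Theorem~\ref{thm:criterion} gives the exact criterion for agreement in probability. It contains the rank agreement of \cite[Theorem~2]{Wu} without any added hypothesis, and shows that the boundary also depends on the tail of the gains. Theorem~\ref{thm:rank} describes the rank at and beyond the boundary. Theorems~\ref{thm:as-agree} and~\ref{thm:as-separate} are the almost-sure tests. They strengthen agreement to an almost-sure statement for Pareto losses, and extend almost-sure separation to losses with no exponential moment.

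The marginal tails of depth and duration are well understood. Asmussen~\cite{Asmussen} and Foss and Zachary~\cite{FZ} obtain the tail of the height of a heavy-tailed excursion. Asmussen, Kl\"uppelberg and Sigman~\cite{AKS} and Foss and Korshunov~\cite{FK} identify $e^{-\sqrt x}$ as the tail at which Gaussian fluctuations begin to affect subexponential asymptotics. Busy periods with heavier tails are treated in \cite{JM,BDK}. Denisov and Shneer~\cite{DS}, using results of Rozovskii~\cite{Rozovskii}, give first-passage asymptotics on both sides of this boundary. The value $1/2$ is thus familiar for the duration tail. A ranking law needs the joint distribution as well. Under conditions of regular variation type, Zwart~\cite{Zwart} relates the busy period to the cycle maximum, and H.~Wu and Xu~\cite{WuXu} localize the height of a L\'evy excursion of given length on the fluctuation scale of the process.

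We also draw on the theory of extremes and records. The critical limit has the dependence structure of H\"usler and Reiss~\cite{HR}, and the limit of $\Pp(R_n=1)$ is its extremal concurrence probability, computed by Dombry, Ribatet and Stoev~\cite{DRS}. The separation test rests on the idea of Goldie and Resnick~\cite{GR} that a hazard integral decides whether there are finitely many simultaneous records. The agreement test has the form of the criterion for a discrete sample to have an eventually unique maximum~\cite{BSW,Qi}, applied to losses rounded to the fluctuation scale.

The proofs condition on the largest loss of an episode. Outside a negligible event, that loss occurs early and fixes the depth, and the duration is then a passage time of an independent walk. A truncated change of measure bounds the contribution of episodes without a sufficiently large loss. The errors are summable along the sequence of records, which is what the almost-sure tests require.

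Section~\ref{sec:model} sets out the model, and Section~\ref{sec:results} states the results and gives examples. Section~\ref{sec:episode} contains the estimates for one episode. Sections~\ref{sec:weak} and~\ref{sec:strong} prove the weak and the almost-sure laws. Section~\ref{sec:calendar} treats a fixed observation horizon.

\section{Model and drawdown ranks}\label{sec:model}

\subsection{Episodes and rankings}
We keep the setting of \cite{Wu}. Let $X,X_1,X_2,\ldots$ be iid with
\begin{equation}\label{eq:common}
 \Ee|X|<\infty,\qquad \mu=\Ee X>0,\qquad q=\Pp(X<0)>0,
\end{equation}
and let $S_n=X_1+\dots+X_n$, $S_0=0$. An episode starts at each time $t$ with $S_t=\max_{j\le t}S_j$ and $X_{t+1}<0$. It ends at the first $t'>t$ with $S_{t'}\ge S_t$. Its duration is $t'-t$ and its depth is $S_t-\min_{t\le j\le t'}S_j$. The $i$th episode has depth $H_i$ and duration $L_i$.

Among the first $n$ episodes, $I_{n,j}$ and $J_{n,j}$ denote the indices of the $j$th deepest and the $j$th longest, with the earlier episode winning a tie. Put $I_n=I_{n,1}$ and $L_n^*=\max_{i\le n}L_i$, and define $R_n$ by $J_{n,R_n}=I_n$. The \emph{leading $k$-lists} are $(I_{n,j})_{j\le k}$ and $(J_{n,j})_{j\le k}$. They \emph{agree} if they are equal as ordered lists. Their overlap $O_{n,k}$ is the number of common indices divided by $k$.

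\subsection{Excursions and the loss tail}
Write $Y=-X$, $Y_j=-X_j$, $Z_n=-S_n$, and
\[
 \tau=\inf\{n\ge1:Z_n\le0\},\qquad M=\sup_{n\ge0}Z_n,\qquad T_y=\inf\{n\ge1:S_n\ge y\}.
\]
The pairs $(H_i,L_i)$ are iid copies of a pair $(H,L)$ distributed as $(\max_{j<\tau}Z_j,\tau)$ given $Y_1>0$. The mean time between completions is $\ccyc=\Ee\tau/q<\infty$; see \cite[Section~2.2]{Wu}. We will often use that, by time reversal,
\begin{equation}\label{eq:reversal}
 \Pp\Bigl(\max_{j\le m}S_j-S_m>y\Bigr)\le\Pp(M>y)\qquad\text{for all }m,y.
\end{equation}

Let $F$ be the law of $Y$ and $\Fb(x)=\Pp(Y>x)$. We assume that there are $\kappa\in[0,1)$ and a function $Q$, twice continuously differentiable for large $x$ with derivative $r=Q'$, such that
\begin{equation*}\tag{R}\label{ass:R}
 \Fb(x)\sim e^{-Q(x)},\qquad \frac{xr'(x)}{r(x)}\to\kappa-1,\qquad \liminf_{x\to\infty}xr(x)>1.
\end{equation*}
The law $F$ itself need not be smooth and may be lattice. By the smooth variation theorem \cite[Theorem~1.8.2]{BGT}, every tail $x^{-\gamma}\ell(x)$ with $\gamma>1$ and $\ell$ slowly varying satisfies \eqref{ass:R} with $\kappa=0$. So do lognormal tails. Weibull tails of shape $\kappa\in(0,1)$ satisfy it with that $\kappa$. Conditions \eqref{eq:common} and \eqref{ass:R} are in force throughout.

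Put $a(x)=1/r(x)$, the scale of the gaps between the largest losses near level $x$. The functions $r$ and $Q$ are regularly varying with indices $\kappa-1$ and $\kappa$, and $xr(x)/Q(x)\to\kappa$ by Karamata's theorem. For large $x$, both $r(x)$ and $Q(x)/x$ decrease to zero, $a(x)\le x$, and $Q(x)\ge\gamma\log x$ for some $\gamma>1$. We modify $Q$ to the left of a large point so that it is an increasing homeomorphism of $\mathbb R$.

\section{Ranking laws}\label{sec:results}

Throughout, $G$ is a standard normal variable with distribution function $\Phi$, and $\Pb=1-\Phi$.

\subsection{Agreement in probability}
Define
\[
 \omega(x)=x\,\Ee\min\bigl(1,r(x)^2X^2\bigr).
\]

\begin{theorem}[Criterion for rank agreement]\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Pp(R_n=1)\to1$;
\item[(ii)] for every fixed $k$, the leading $k$-lists agree with probability tending to one;
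\item[(iii)] $\omega(x)\to0$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

For a regularly varying tail, $r(x)\sim\gamma/x$, and (iii) follows from $\Ee|X|<\infty$ by dominated convergence. If $\Ee X^2<\infty$, then $\omega(x)\sim xr(x)^2\Ee X^2$, and (iii) is equivalent to $\Fb(x-\sqrt x)\sim\Fb(x)$.

\subsection{The rank at and beyond the boundary}
When $\sigma^2=\operatorname{Var}X<\infty$, put
\[
 \varsigma(x)=\sigma\sqrt{x/\mu},\qquad \lambda(x)=\frac{\varsigma(x)}{a(x)},\qquad
 b_n=Q^{-1}\bigl(\log(n\ccyc)\bigr),\qquad \lambda_n=\lambda(b_n).
\]
Here $\varsigma(x)$ is the standard deviation of the walk over the time needed to recover a loss $x$, and $b_n$ is the typical largest depth.

\begin{theorem}[Rank transition]\label{thm:rank}
Assume $\sigma<\infty$, and let $n\to\infty$ along any sequence.
\begin{enumerate}
\item[(a)] If $\lambda_n\to\lambda\in(0,\infty)$, then for every $j\ge1$,
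\[
 \Pp(R_n=j)\to\Ee\bigl[\pi(G)(1-\pi(G))^{j-1}\bigr],\qquad
 \pi(z)=\frac1{\Phi(z)+e^{\lambda^2/2-\lambda z}\,\Phi(\lambda-z)}.
\]
\item[(b)] If $\lambda_n\to\infty$, then $\lambda_n^{-2}\log R_n\pto1/2$.
\end{enumerate}
In both cases $L_{I_n}/L_n^*\pto1$.
\end{theorem}

If the continuous function $\lambda(x)$ tends neither to zero nor to infinity, then (a) applies along a subsequence, because $b_{n+1}/b_n\to1$. Under finite variance it follows that $\Pp(R_n=1)\to0$ if and only if $\lambda(x)\to\infty$. In that case the deepest episode is nearly as long as the longest although its rank diverges. Neither regime of \cite{Wu} has this combination.

\subsection{Almost-sure agreement and separation}
For $p\in(1,2]$, put
\[
 t_j=j^{p/(p-1)},\qquad h_j=\Pp(Y\le t_{j+1}\mid Y>t_j).
\]
The spacing $t_{j+1}-t_j$ is of order $t_j^{1/p}$. For $p=2$ the grid consists of the squares.

\begin{theorem}[Eventual agreement]\label{thm:as-agree}
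Assume $\Ee|X|^p<\infty$ for some $p\in(1,2]$.
\begin{enumerate}
\item[(a)] If $\sum_jh_j^2<\infty$, then almost surely, for every $k$, the leading $k$-lists agree for all sufficiently large $n$.
\item[(b)] If $p=2$ and $\sum_jh_j^2=\infty$, then almost surely $R_n>1$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

If $\Fb=e^{-Q}$ for large $x$, the series converges exactly when $\int^\infty x^{1/p}r(x)^2\,dx<\infty$.

\begin{theorem}[Eventual separation]\label{thm:as-separate}
Assume $\Ee|X|^3<\infty$. If
\begin{equation}\label{eq:test}
 \int^\infty\Pb\bigl(\lambda(x)/2\bigr)\,r(x)\,dx<\infty,
\end{equation}
then almost surely, for every $k$, the leading $k$-lists are disjoint for all sufficiently large $n$. If the integral diverges, then almost surely $R_n=1$ for infinitely many $n$.
\end{theorem}

\subsection{Growing leading lists}

\begin{corollary}[Overlap across the transition]\label{cor:overlap}
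Let $k_n\to\infty$ be deterministic integers with $k_n=o(n)$. If $\omega(x)\to0$, then $O_{n,k_n}\pto1$. If $\sigma<\infty$ and $\lambda(x)\to\lambda\in[0,\infty]$, then
\[
 O_{n,k_n}\pto2\Pb(\lambda/2).
\]
\end{corollary}

Every value between the limits $0$ and $1$ found in \cite{Wu} therefore occurs.

\subsection{Examples}
In the first three examples $X=c_0-W$, where $W\ge0$ and $c_0>\Ee W$.

\paragraph{Example 1 (Weibull model).}
Let $\Pp(W>x)=e^{-x^\kappa}$ with $0<\kappa<1$. Then
\[
 \lambda(x)\sim\frac{\kappa\sigma}{\sqrt\mu}\,x^{\kappa-1/2},\qquad b_n\sim(\log n)^{1/\kappa},\qquad
 h_j\asymp\min(1,j^{2\kappa-1})\quad(p=2).
\]
The series $\sum h_j^2$ converges exactly when $\kappa<1/4$, and \eqref{eq:test} holds exactly when $\kappa>1/2$. This gives the table in the introduction, with $\lambda=\sigma/(2\sqrt\mu)$ at $\kappa=1/2$.

\paragraph{Example 2 (Pareto and lognormal models).}
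Let $W$ be lognormal, or Pareto with any index $\gamma>1$. Then $\Ee|X|^p<\infty$ for some $p\in(1,2]$, and $h_j=j^{-1+o(1)}$. The leading lists agree eventually almost surely. This covers the infinite-variance model of \cite[Example~3]{Wu}.

\paragraph{Example 3 (A regularly varying tail with atoms).}
Let $W$ take the values $e^{\sqrt l}$, $l=0,1,\ldots$, with $\Pp(W\ge e^{\sqrt l})=e^{-3\sqrt l}$. Then $\Fb(x)\sim x^{-3}$. For large $l$, each atom lies in its own interval between consecutive squares, for which $h_j\sim3/(2\sqrt l)$. Hence $\sum h_j^2=\infty$, and $R_n>1$ infinitely often. Regular variation alone does not imply almost-sure agreement.

\paragraph{Example 4 (Heavy-tailed gains).}
Let $\Fb(x)\sim e^{-x^\kappa}$ with $0<\kappa<1$, and let $\Pp(X>x)\sim x^{-\alpha}$ with $1<\alpha<2$. Then $\omega(x)\asymp x^{1-\alpha(1-\kappa)}$. Thus $\Pp(R_n=1)\to1$ exactly when $\kappa<1-1/\alpha$.

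\paragraph{Example 5 (The boundary of almost-sure separation).}
Let $Q(x)=\theta\sqrt{x\log x}$ and $\Ee|X|^3<\infty$. Then $R_n\pto\infty$ for every $\theta>0$. The integrand in \eqref{eq:test} is of order $x^{-1/2-\sigma^2\theta^2/(32\mu)}$, so separation is almost sure exactly when $\sigma^2\theta^2>16\mu$.

\section{Estimates for a single episode}\label{sec:episode}

The letters $c,C$ denote positive constants that may change between occurrences. A function is \emph{negligible} if it is $O(Q(x)^{-N})$ for every $N$, and $\nu$ denotes any nonincreasing negligible function. If $\kappa=0$, every negative power of $x$ is negligible. If $\kappa>0$, negligible means smaller than every power of $x$.

\subsection{Conditioning on the largest loss}
Realize an episode on an infinite walk conditioned on $Y_1>0$, using independent walks for different episodes. Let $V=\max_{j\le L}Y_j$ be its largest loss, first attained at time $j_*$. Let $S'_i=S_{j_*+i}-S_{j_*}$, $i\ge0$, be the continuation, with passage times $T'_y$. Probabilities written in terms of $S$, $Z$, $\tau$ or $M$ refer to the unconditioned walk.

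Put $w(v)=v^{(1-\kappa)/4}$, so that $w(v)=o(a(v))$ and $w(v)\le v^{1/4}$ for $v\ge1$. Call the episode \emph{simple}, and write $\cS$ for this event, if
\[
 j_*\le w(V),\qquad \max_{i<j_*}Z_i\le w(V),\qquad \inf_iS'_i\ge-w(V).
\]
Every episode has $H\ge V$. A simple one also satisfies
\begin{equation}\label{eq:simple}
 H\le V+2w(V),\qquad T'_V<L\le w(V)+T'_{V+w(V)}.
\end{equation}
The bounds in the next lemma hold between densities with respect to $F$, so $m$ and $t$ may depend on $v$.

\begin{lemma}\label{lem:simple}
For large $v$,
\begin{equation}\label{eq:V}
 \Pp(V\in dv)\le\ccyc F(dv),\qquad \Pp(\cS^c,\,V\in dv)\le\nu(v)F(dv).
\end{equation}
Moreover $\Pp(\cS,\,V\in dv,\,L>m)=\ccyc g_m(v)F(dv)$, where $0\le g_m\le g_0\le1$ and $g_0(v)\to1$. Uniformly in $m\ge w(v)$, as $v\to\infty$,
\begin{equation}\label{eq:kernel}
 \Pp(S_m<v-w(v))-\nu(v)\le g_m(v)\le(1+o(1))\,\Pp(S_m<v+Cw(v)).
\end{equation}
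If $\Ee|X|^p<\infty$ with $p\in(1,2]$, then
\begin{equation}\label{eq:deviation}
 \Pp(\cS,\,V\in dv,\,|\mu L-v|>t)\le Cv\,t^{-p}F(dv),\qquad 0<t\le v.
\end{equation}
\end{lemma}
\begin{proof}
Write $w=w(v)$. If $\Ee(Y^+)^{u}<\infty$ with $u>1$, then $\Ee\tau^u<\infty$ and $\Ee M^{u-1}<\infty$ \cite{Janson}. This applies to some $u>1$, and to every $u>1$ if $\kappa>0$. By Markov's and H\"older's inequalities,
\[
 \Pp(M>w),\qquad \Ee[\tau;\ \max(\tau,M)>w],\qquad v\Fb(v)
\]
are negligible.

The event $\{j_*=j,V\in dv\}$ requires $\tau\ge j$ and $Y_j\in dv$. The path before time $j$, the loss $Y_j$ and the later increments are independent, and $\sum_j\Pp(\tau\ge j)=q\ccyc$. Summing over $j$ and dividing by $q$ gives, for every set $B$ of paths,
\begin{equation}\label{eq:product}
 \Pp(V\in dv,\,S'\in B)\le\ccyc\Pp(S\in B)F(dv).
\end{equation}
Let $\mathcal A_j=\{\tau\ge j,\ j\le w,\ \max_{i<j}Z_i\le w\}$. Then
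\[
 0\le\Ee\tau-\sum_j\Pp(\mathcal A_j)\le\Ee[\tau;\ \max(\tau,M)>w].
\]
Together with $\Pp(\inf_iS_i<-w)=\Pp(M>w)$, the same summation proves \eqref{eq:V}.

Suppose that $\mathcal A_j$ occurs and $Y_j=v$. Suppose also that the subsequent walk never falls below $-w$, stays below $v$ for $m$ steps, and has no loss above $v$ before reaching $2v$. Then $j_*=j$, the episode is simple, and $L>m$. The last requirement fails with probability at most $\Ee T_{2v}\,\Fb(v)\le Cv\Fb(v)$. With \eqref{eq:reversal}, this gives $g_0(v)\to1$ and the lower bound in \eqref{eq:kernel}.

For the upper bound, \eqref{eq:simple} and \eqref{eq:product} give $g_m(v)\le\Pp(S_{m-\lfloor w\rfloor}<v+w)$. By independence,
\[
 \Pp(S_{m-\lfloor w\rfloor}<v+w)\,\Pp(S_{\lfloor w\rfloor}\le2\mu w)\le\Pp(S_m<v+(1+2\mu)w),
\]
and the second factor on the left tends to one.

In \eqref{eq:deviation} we may assume $t\ge v^{1/p}$, so that $w=o(t)$. By \eqref{eq:simple}, $|\mu L-v|>t$ then forces $\max_{i\le2v/\mu}|S'_i-\mu i|>t/2$. Apply \eqref{eq:product}, Doob's inequality and the von Bahr--Esseen bound $\Ee|S_n-\mu n|^p\le Cn$.
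\end{proof}

\subsection{Episodes without a large enough loss}
The next lemma uses truncated exponential moments in the manner of Fuk and Nagaev; see \cite{Nagaev}. Put $\mu_m=\Ee[X;\,|X|\le a(\mu m)]$, so that $\mu_m\to\mu$.

\begin{lemma}\label{lem:truncation}
There are $\beta>1$ and $\eta\in(0,1)$ with the following property; when $\kappa>0$, $\beta$ can be any number in $(1,1/\kappa)$. Let $x,m\to\infty$ with $\mu m/x\to1$, and put
\[
 s=\beta r(x),\qquad D=e^{sx}\bigl(\Ee[e^{sY};\,Y\le x]\bigr)^m,\qquad v_t=\max\bigl(\eta x,\,Q^{-1}(Q(x)-t)\bigr).
\]
Then, uniformly in $t\ge0$,
\begin{align}
 \Pp(H>x,\,V\le v_t)&\le C\Fb(x)\bigl(e^{-cQ(x)}+e^{-ct}\bigr),\label{eq:trunc-H}\\
 \Pp(L>m,\,V\le v_t)&\le C\Fb(x)\bigl(e^{-cQ(x)}+De^{-ct}\bigr).\label{eq:trunc-L}
\end{align}
The factor $D$ satisfies
\begin{align}
 \log D&\le s(x-m\mu_m)+C\omega(\mu m)+o(1),\label{eq:D1}\\
 \log D&\le s(x-m\mu)+(\beta^2/2+o(1))\lambda(x)^2\qquad\text{if }\kappa>0,\ \sigma<\infty.\label{eq:D2}
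\end{align}
\end{lemma}
\begin{proof}
Call $\vartheta\in(0,1)$ admissible if $\Ee[(Y^+)^{u}e^{\vartheta Q(Y)}]<\infty$ for some $u>1/(1-\kappa)$. We have $\Pp(Q(Y)>t)\sim e^{-t}$. If $\kappa>0$, every $\vartheta$ is therefore admissible, with every $u$. If $\kappa=0$, small $\vartheta$ are admissible because $Q(x)\ge\gamma\log x$. Choose an admissible $\vartheta$ and $\eta,\beta$ with
\begin{equation}\label{eq:constants}
 \beta\kappa<\vartheta,\qquad 1/\vartheta<\eta^{\kappa-1}<\beta.
\end{equation}
For $\kappa>0$ this is done in the order $\beta,\eta,\vartheta$, and for $\kappa=0$ in the reverse order.

Write $\phi_y(\theta)=\Ee[e^{\theta Y};Y\le y]$. Let $y\to\infty$ and $0<\theta\le\vartheta Q(y)/y$. Since $Q(y)/y$ eventually decreases to zero,
\begin{equation}\label{eq:dominate}
 e^{\theta Y}\le2+e^{\vartheta Q(Y)}\qquad\text{on }\{Y\le y\}.
\end{equation}
Dominated convergence, applied to $(e^{\theta Y}-1)/\theta$, gives
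\begin{equation}\label{eq:phi}
 \phi_y(\theta)\le1-(\mu+o(1))\theta.
\end{equation}

Let $j_0$ be the first time with $Y_{j_0}>\eta x$, and take $\theta=\vartheta Q(\eta x)/(\eta x)$. By \eqref{eq:constants}, $\theta x\ge(1+2c)Q(x)$ for large $x$. By \eqref{eq:phi}, $e^{\theta Z_n}\ind_{\{j_0>n\}}$ is a supermartingale, and
\begin{equation}\label{eq:nojump}
 \Pp\Bigl(\max_{n<j_0}Z_n>x\Bigr)+\Pp(Z_m>0,\,j_0>m)\le e^{-\theta x}+\phi_{\eta x}(\theta)^m\le2e^{-(1+c)Q(x)}.
\end{equation}

Since $\beta\kappa<\vartheta$, we may also use \eqref{eq:dominate} and \eqref{eq:phi} with $(y,\theta)=(x,s)$. Put $\phi=\phi_x(s)$, so that $\phi\le1$ and $\phi\to1$. Let $\Pp_s$ give the losses the iid law $\phi^{-1}e^{sy}\ind_{\{y\le x\}}F(dy)$. Fix $A$ with $\Ee\max(Y,-A)<0$. By \eqref{eq:dominate}, $\Ee_s\max(Y,-A)$ converges to this negative number. The walk with increments $\max(Y_i,-A)$ leaves $(0,\infty)$ no earlier than $\tau$ and undershoots by at most $A$. As in \cite[Section~2.2]{Wu}, Wald's identity yields
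\begin{equation}\label{eq:prefix}
 \sum_{j\ge1}\phi^{-(j-1)}\Ee\bigl[e^{sZ_{j-1}};\ \tau\ge j,\ Y_1,\ldots,Y_{j-1}\le x\bigr]=\Ee_s\tau\le C.
\end{equation}

Let $\mathcal I=\Ee[e^{s(Y-x)};\ \eta x<Y\le v_t]$. On $\{L>m,V\le v_t,j_0\le m\}$, the first $m$ losses are at most $v_t\le x$, and $e^{sZ_m}\ge1$. Summing over the value of $j_0$ and using \eqref{eq:prefix} bounds the probability of this event by $Ce^{sx}\phi^{m-1}\mathcal I\le CD\mathcal I$.

On $\{H>x,V\le v_t,\max_{n<j_0}Z_n\le x\}$, we have $j_0<\tau$, and from $Z_{j_0}$ the loss walk exceeds $x$ before any further loss above $x$. By the supermartingale inequality, this has conditional probability at most $e^{s(Z_{j_0}-x)}$. Hence \eqref{eq:prefix} bounds the probability of this event by $C\mathcal I$.

If $v_t=\eta x$, then $\mathcal I=0$. Otherwise $Q(v_t)=Q(x)-t$. For $\eta x\le y\le x$, \eqref{eq:constants} gives
\[
 s(x-y)\ge(1+c)r(\eta x)(x-y)\ge(1+c)(Q(x)-Q(y)),
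\]
and so
\[
 \mathcal I\le e^{-(1+c)Q(x)}\Ee[e^{(1+c)Q(Y)};\,Y\le v_t]\le Ce^{-Q(x)-ct}.
\]
With \eqref{eq:nojump}, this proves \eqref{eq:trunc-H} and \eqref{eq:trunc-L}.

Finally, put $a=a(\mu m)$, so that $sa\to\beta$. Expanding the exponential on $\{|Y|\le a\}$ gives
\[
 \phi\le1-s\mu_m+Ca^{-2}\Ee[Y^2;\,|Y|\le a]+\Ee[e^{sY};\,a<Y\le x].
\]
By \eqref{eq:dominate} and admissibility, the last term is $O(a^{-u})=o(1/m)$. This proves \eqref{eq:D1}. If $\kappa>0$ and $\sigma<\infty$, dominated convergence at second order gives $\phi\le1-\mu s+(\Ee Y^2+o(1))s^2/2$. Hence $\log\phi\le-\mu s+(\sigma^2+o(1))s^2/2$, which proves \eqref{eq:D2}.
\end{proof}

\subsection{Joint tails}
The depth asymptotic below is known \cite{Asmussen,FZ}. We need it together with the error bound and the joint limit.

\begin{proposition}\label{prop:tails}
As $x\to\infty$,
\begin{equation}\label{eq:H-tail}
 \Pp(H>x,\,\cS^c)\le\nu(x)\Fb(x),\qquad \Pp(H>x)\sim\Pp(V>x)\sim\ccyc\Fb(x).
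\end{equation}
Let $x,m\to\infty$ with $\mu m/x\to1$. Suppose that $D$ stays bounded and that $Q(S_m)-Q(x)\dto\zeta$ for a real random variable $\zeta$. Then, for each $t\in[-\infty,\infty)$,
\begin{equation}\label{eq:joint}
 \frac{\Pp(Q(H)>Q(x)+t,\ L>m)}{\ccyc\Fb(x)}\longrightarrow\Ee e^{-\max(t,\zeta)}.
\end{equation}
\end{proposition}
\begin{proof}
Take $t=N\log Q(x)$ in \eqref{eq:trunc-H}. Since $v_t\ge\eta x$ and $\Fb(v_t)\le Ce^t\Fb(x)$, \eqref{eq:V} gives
\[
 \Pp(H>x,\,\cS^c)\le C\Fb(x)\bigl(Q(x)^{-cN}+Q(x)^N\nu(\eta x)\bigr).
\]
As $N$ is arbitrary, the first claim follows. Lemma~\ref{lem:simple} gives the tail of $V$. The tail of $H$ follows because $Q(H)-Q(V)\to0$ uniformly on $\cS$ as $V\to\infty$.

For \eqref{eq:joint}, put $U=Q(V)-Q(x)$ and fix $A>0$. By \eqref{eq:trunc-L} and \eqref{eq:V}, the event $|U|\ge A$ contributes at most $Ce^{-cA}+o(1)$ to the ratio. On $|U|<A$ we have $V\asymp x$, because $yr(y)\ge1$ for large $y$. There the episodes that are not simple contribute $o(1)$.

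If $Q(v)-Q(x)=u\in(-A,A)$, then \eqref{eq:kernel} places $g_m(v)$ between the values
\[
 \Pp\bigl(Q(S_m)-Q(x)<u\pm o(1)\bigr)\pm o(1),
\]
uniformly in $u$. The image of $F/\Fb(x)$ under $v\mapsto u$ converges weakly on $(-A,A)$ to $e^{-u}du$. The contribution of $|U|<A$ therefore tends to the integral of $e^{-u}\Pp(\zeta<u)$ over $(-A,A)\cap(t,\infty)$. Let $A\to\infty$.
\end{proof}

\section{Proofs of the weak laws}\label{sec:weak}

\subsection{The agreement criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Clearly (ii) implies (i).

\emph{(iii) implies (ii).} Put $x_m=m\mu_m$. Truncation at $a(\mu m)$ and Chebyshev's inequality give $r(\mu m)(S_m-x_m)\pto0$, and hence $Q(S_m)-Q(x_m)\pto0$. By \eqref{eq:D1}, $D$ is bounded. Proposition~\ref{prop:tails} with $\zeta=0$ yields
\begin{equation}\label{eq:equivalent}
 \Pp(L>m)\sim\Pp(H>x_m)\sim\Pp(H>x_m,\,L>m)\sim\ccyc\Fb(x_m).
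\end{equation}
Since also $Q(S_{m+1})-Q(S_m)\pto0$, we have $Q(x_{m+1})-Q(x_m)\to0$. Thus $\Pp(L>m+1)\sim\Pp(L>m)$.

Fix $\delta>0$ and an integer $N$. For $l\le N$ we can now choose $m_l=m_l(n)$ with $n\Pp(L>m_l)\to l\delta$. By \eqref{eq:equivalent}, with probability tending to one,
\[
 \{i\le n:L_i>m_l\}=\{i\le n:H_i>x_{m_l}\}\qquad\text{for all }l\le N.
\]
The sizes of these sets converge jointly to the values of a unit Poisson process at the times $l\delta$. If every size $1,\ldots,k$ occurs, then the $j$ deepest and the $j$ longest episodes form the same set for each $j\le k$, so the lists agree. The upper limit of the probability of disagreement is thus at most $N\delta^2+\Pp(\mathrm{Poisson}(N\delta)<k)$. Take $N=\lceil\delta^{-3/2}\rceil$ and let $\delta\downarrow0$.

\emph{(i) implies (iii).} Let $x_m$ now be a median of $S_m$, and write $a=a(\mu m)$. We first show that $(S_m-x_m)/a\pto0$ implies (iii). Let $\widetilde X$ be the difference of two independent copies of $X$. Taking characteristic functions gives $m\Ee[1-\cos(t\widetilde X/a)]\to0$, uniformly in $t\in[0,1]$. Integration in $t$ gives $m\Ee\min(1,\widetilde X^2/a^2)\to0$. Since $X$ is nondegenerate,
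\[
 \Ee\min(1,X^2/a^2)\le C\Ee\min(1,\widetilde X^2/a^2)+Ca^{-2}\le C\Ee\min(1,\widetilde X^2/a^2).
\]
Thus $\omega(\mu m)\to0$, which gives (iii) by regular variation of $r$.

If (iii) fails, there is therefore $\eps\in(0,1/10)$ with $\Pp(|S_m-x_m|\ge4\eps a)\ge2\eps$ along a subsequence. One of the levels $u\in\{x_m,\,x_m-4\eps a\}$ then satisfies
\[
 \Pp(S_m\le u)\ge\eps,\qquad \Pp(S_m\ge u+4\eps a)\ge\eps.
\]
For large $m$, the interval $[u,u+4\eps a]$ lies in $[\mu m/2,2\mu m]$, where $r\asymp1/a$. Each of its four quarters thus has $F$-mass at least $c\Fb(u)$.

An episode of the first kind starts with a loss in $(u+\eps a,u+2\eps a]$. The subsequent walk never falls below $-\eps a$ and does not exceed $u+\eps a$ for $m$ steps. Then $u<H\le u+3\eps a$ and $L>m+1$. An episode of the second kind starts with a loss in $(u+3\eps a,u+4\eps a]$, and the next $m$ increments sum to at least $u+4\eps a$. Then $H>u+3\eps a$ and $L\le m+1$.

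By \eqref{eq:reversal}, \eqref{eq:H-tail} and $a\to\infty$, each kind has probability at least $c\Pp(H>u)$. Take $n=\lfloor1/\Pp(H>u)\rfloor$. With probability bounded away from zero, exactly two of the first $n$ episodes are deeper than $u$, one of each kind. Then $R_n>1$, so (i) fails.
\end{proof}

\subsection{The rank transition}
Under stronger conditions, \cite{DS} gives exact asymptotics for the duration tail. We need only the following logarithmic form, which holds under finite variance. Its lower bound uses the blocking argument of de Acosta~\cite{deAcosta}.

\begin{lemma}\label{lem:long}
Assume $\sigma<\infty$, and let $x\to\infty$ along a sequence on which $\lambda(x)\to\infty$. Then
\begin{gather}
 \log\frac{\Pp(\mu L>x)}{\Fb(x)}\sim\frac{\lambda(x)^2}2,\label{eq:L-log}\\
 \limsup\frac{\Pp(H>x,\ |\mu L-x|>A\sqrt x)}{\Fb(x)}\le\frac C{A^2},\qquad A\ge4.\label{eq:tight}
\end{gather}
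\end{lemma}
\begin{proof}
Necessarily $\kappa\ge1/2$. Write $\lambda=\lambda(x)$ and $m=\lfloor x/\mu\rfloor$. By \eqref{eq:V} and \eqref{eq:trunc-L} with $t=0$, we have $\Pp(\mu L>x)\le C\Fb(x)(1+D)$. Apply \eqref{eq:D2} and let $\beta\downarrow1$ to obtain the upper bound in \eqref{eq:L-log}.

For the lower bound, fix $A>0$ and take $N=\lceil\lambda^2/A^2\rceil$ consecutive blocks of length $\ell=\lceil m/N\rceil$. Since $\lambda^2=o(m)$, we have $\ell\to\infty$. By the central limit theorem and \eqref{eq:reversal},
\[
 \Pp\Bigl(\max_{i\le\ell}S_i\le\mu\ell-A\sigma\sqrt\ell\Bigr)\to\Pb(A).
\]
If the increments of every block satisfy this condition, then $\max_{i\le m}S_i\le y$, where
\[
 y=x+\mu N-\lambda\sigma\sqrt m=x-(1+o(1))\lambda^2a(x)\sim x.
\]
An initial loss above $y$ followed by such a path gives $L>m$. Concavity gives $Q(x)-Q(y)\ge(1+o(1))\lambda^2$. Hence
\[
 \liminf\lambda^{-2}\log\frac{\Pp(\mu L>x)}{\Fb(x)}\ge1+A^{-2}\log\Pb(A),
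\]
and the right-hand side tends to $1/2$ as $A\to\infty$.

In \eqref{eq:tight}, we may restrict to simple episodes with $x-2w(x)<V\le x+\sqrt x$, by \eqref{eq:H-tail} and $\Fb(x+\sqrt x)=o(\Fb(x))$. These have $|\mu L-V|>A\sqrt x/2$, and \eqref{eq:deviation} applies with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(a) Here $\kappa=1/2$ and $a(b_n)\asymp\sqrt{b_n}$. For real $z$, take $x=b_n$ and $m=\lfloor(b_n+za(b_n))/\mu\rfloor$. The central limit theorem gives $Q(S_m)-Q(x)\dto z+\lambda G$, and $D$ is bounded by \eqref{eq:D2}. Proposition~\ref{prop:tails} yields
\[
 n\Pp\Bigl(Q(H)-Q(b_n)>t,\ \frac{\mu L-b_n}{a(b_n)}>z\Bigr)\to\int_t^\infty e^{-u}\Pp(u+\lambda G>z)\,du,
\]
also when one of $t,z$ equals $-\infty$.

The mean measures of the $n$ normalized pairs thus converge vaguely on the space $[-\infty,\infty]^2\setminus\{(-\infty,-\infty)\}$. Their point processes therefore converge to the Poisson process with the limiting mean measure \cite[Proposition~3.21]{Resnick}. Its points are $(U_i,U_i+\lambda G_i)$, where $U_1>U_2>\cdots$ is Poisson with intensity $e^{-u}du$ and the $G_i$ are independent standard normals. Almost surely there are no ties, and in each coordinate only finitely many points exceed any given level. The continuous mapping theorem gives
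\[
 R_n\dto R=1+\#\{i\ge2:U_i+\lambda G_i>U_1+\lambda G_1\}.
\]
Given $U_1=u$ and $G_1=z$, the variable $R-1$ is Poisson with mean
\[
 e^{-u}\,\Ee\bigl(e^{\lambda(G-z)}-1\bigr)^+=e^{-u}\bigl(1/\pi(z)-1\bigr).
\]
Since $e^{-U_1}$ is standard exponential, $R$ is geometric with parameter $\pi(z)$ given $G_1=z$. Both $\mu L_{I_n}$ and $\mu L_n^*$ equal $b_n+O_\Pp(\sqrt{b_n})$, so their ratio tends to one.

(b) Now $a(b_n)=o(\sqrt{b_n})$. For fixed $t$, let $Q(x)=Q(b_n)-t$, so that $x=b_n-o(\sqrt{b_n})$. We have $\Pp(H_{I_n}\le x)\to\exp(-e^t)$. A union bound and \eqref{eq:tight} give
\[
 \limsup\Pp\bigl(|\mu L_{I_n}-x|>A\sqrt x\bigr)\le\exp(-e^t)+Ce^tA^{-2}.
\]
Hence $\mu L_{I_n}=b_n+O_\Pp(\sqrt{b_n})$.

Let $C_n^\pm$ count the indices $i\le n$ with $\mu L_i>b_n\pm A\sqrt{b_n}$. This shift changes $Q$ by $O(\lambda_n)$, so \eqref{eq:L-log} gives $\log\Ee C_n^\pm\sim\lambda_n^2/2$. The counts are binomial with diverging means, so $C_n^\pm/\Ee C_n^\pm\pto1$. On $\{|\mu L_{I_n}-b_n|<A\sqrt{b_n}\}$ we have $C_n^+\le R_n\le C_n^-$. Letting $A\to\infty$ proves the rank limit.

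Finally, $\lambda(x)^2=o(Q(x))$ and $\kappa>0$. By \eqref{eq:L-log}, $n\Pp(\mu L>(1+\eps)b_n)\to0$ for each $\eps>0$, which proves the ratio limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:overlap}]
Suppose that thresholds $x,m$ depending on $n$ satisfy
\[
 n\Pp(H>x)\sim n\Pp(L>m)\sim k_n,\qquad n\Pp(H>x,L>m)/k_n\to\chi.
\]
The three binomial counts, divided by $k_n$, tend in probability to $1$, $1$ and $\chi$. Each leading list differs from its exceedance set by $o_\Pp(k_n)$ indices, so $O_{n,k_n}\pto\chi$.

If $\omega\to0$, then \eqref{eq:equivalent} and $\Pp(L>m+1)\sim\Pp(L>m)$ supply thresholds with $\chi=1$. This includes $\lambda=0$. If $0<\lambda<\infty$, take $n\ccyc\Fb(x)\sim k_n$ and $m=\lfloor(x+\lambda^2a(x)/2)/\mu\rfloor$. Then \eqref{eq:joint} holds with $\zeta=\lambda^2/2+\lambda G$, for which $\Ee e^{-\zeta}=1$ and $\Ee e^{-\max(0,\zeta)}=2\Pb(\lambda/2)$.

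If $\lambda=\infty$, take $n\ccyc\Fb(x)\sim2k_n$. With probability tending to one, the $k_n$ deepest episodes have $H_i>x$. By \eqref{eq:L-log}, the $k_n$ longest likewise have $\mu L_i>x+A\sqrt x$. By \eqref{eq:tight}, the expected number of episodes with both properties is at most $CA^{-2}k_n$ for large $n$. Use Markov's inequality and let $A\to\infty$.
\end{proof}

\section{Proofs of the almost-sure laws}\label{sec:strong}

\subsection{Eventual agreement}

\begin{proof}[Proof of Theorem~\ref{thm:as-agree}(a)]
Put $u_j=t_j^{1/p}r(t_j)=t_jr(t_j)/j$. Since $h_j\to0$ and $Nu_N\ge1$ for large $N$,
\[
 2\sum_{N\le j<2N}h_j\ge\log\frac{\Fb(t_N)}{\Fb(t_{2N})}=Q(t_{2N})-Q(t_N)+o(1)\ge cNu_N.
\]
By Cauchy--Schwarz and regular variation,
\[
 \sum_{N\le j<2N}u_j^2\le CNu_N^2\le C\sum_{N\le j<2N}h_j^2.
\]
Consequently, for some $\eps>0$,
\begin{equation}\label{eq:u}
 \sum_ju_j^2<\infty,\qquad x^{1/p}r(x)=O(x^{-\eps}).
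\end{equation}

We first exclude unusually slow recoveries. Put $\Delta=\mu L-V$ and $d(v)=a(v)/10$. Call an episode \emph{regular} if it is simple and $\Delta\le d(V)$. We claim that
\begin{equation}\label{eq:regular}
 \Pp(\max(H,\mu L)>x,\ \text{not regular})\le\nu(x)\Fb(x).
\end{equation}
Let $m=\lfloor(v+d(v))/\mu\rfloor$ and $y=(v^{1/p}d(v))^{1/2}$. The inequality $e^z\le1+z+C|z|^p$ for $z\le2$ gives $\Ee[e^{(Y+\mu)/y};Y\le y]\le1+Cy^{-p}$. By \eqref{eq:kernel},
\[
 g_m(v)\le2\Pp\bigl(Z_m+\mu m>d(v)/2\bigr)\le2m\Fb(y)+2\exp\Bigl(Cmy^{-p}-\frac{d(v)}{2y}\Bigr).
\]
By \eqref{eq:u}, $y/v^{1/p}=d(v)/y\ge cv^{\eps/2}$. Both terms are therefore negligible; when $\kappa=0$, use $\Fb(y)\le Cy^{-p}$ for the first. Hence $\Pp(\text{not regular},\,V\in dv)\le\nu(v)F(dv)$.

For $m=\lfloor x/\mu\rfloor$, both $sm|\mu-\mu_m|$ and $\omega(\mu m)$ are $O(xr(x)^p)$, so $D$ is bounded by \eqref{eq:D1}. Taking $t=N\log Q(x)$ in \eqref{eq:trunc-H} and \eqref{eq:trunc-L}, as in the proof of \eqref{eq:H-tail}, now gives \eqref{eq:regular}.

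Next we identify what a disagreement requires. Let $Q(y_l)=l\log2-2\log l$. By \eqref{eq:H-tail}, \eqref{eq:regular} and Borel--Cantelli, the following two statements hold almost surely for all large $l$. At least $k$ of the first $2^l$ episodes are deeper than $y_l$. Every episode $i\le2^{l+1}$ with $Q(\max(H_i,\mu L_i))>Q(y_l)-1$ is regular.

Take such an $l$, and suppose that the leading $k$-lists disagree at some $n\in[2^l,2^{l+1}]$. Let $i$ and $j$ be the entries of the depth and duration lists at the first position where they differ. Then $H_i\ge H_j$, $L_i\le L_j$ and $H_i>y_l$. Episode $i$ is regular, and
\begin{equation}\label{eq:top}
 \#\{i'\le2^l:V_{i'}>V_i+2w(V_i)\}<k.
\end{equation}
One possibility is
\begin{equation}\label{eq:caseA}
 \Delta_i<-d(V_i).
\end{equation}
Otherwise $\mu L_j\ge V_i-d(V_i)$. For large $v$ we have $|Q(v\pm d(v))-Q(v)|\le1/5$ and $d(v)\le v/10$. Episode $j$ is then also regular, so that $V_j+d(V_j)\ge V_i-d(V_i)$. In addition, $V_j\le V_i+2w(V_i)$ and $V_i-V_j\le\Delta_j-\Delta_i$. Hence
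\begin{equation}\label{eq:caseB}
 \tfrac12\le\frac{V_j}{V_i}\le2,\qquad |Q(V_i)-Q(V_j)|\le1,\qquad |V_i-V_j|\le2w(V_i)+|\Delta_i|+|\Delta_j|.
\end{equation}

We sum the probabilities of these two possibilities over $l$. Given episodes $i$ and $j$, the event \eqref{eq:top} has probability at most $C\exp(-c2^l\Fb(V_i))$. For $\rho\in(0,1]$,
\[
 \sum_l2^le^{-c2^l\rho}\le C\rho^{-1},\qquad \sum_l4^le^{-c2^l\rho}\le C\rho^{-2}.
\]
By a union bound over $i,j\le2^{l+1}$, it suffices to prove that
\[
 \Sigma_1=\Ee\Bigl[\frac1{\Fb(V_1)};\ \eqref{eq:caseA}\Bigr],\qquad
 \Sigma_2=\Ee\Bigl[\frac1{\Fb(V_1)\Fb(V_2)};\ \eqref{eq:caseB}\Bigr]
\]
are finite. Here $(i,j)=(1,2)$, and the expectations are restricted to simple episodes whose largest losses exceed a large constant.

The measure $F(dv)/\Fb(v)$ gives $(t_j,t_{j+1}]$ mass at most $h_j/(1-h_j)\le2h_j$ for large $j$. By \eqref{eq:deviation} and \eqref{eq:u},
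\[
 \Sigma_1\le C\sum_jh_ju_j^p\le C\sum_jh_ju_j<\infty.
\]
For $\Sigma_2$, let $V_1\in(t_j,t_{j+1}]$ and $V_2\in(t_{j'},t_{j'+1}]$ have ratio in $[1/2,2]$. If $|j-j'|\ge2$, then $|V_1-V_2|\ge c|j-j'|t_j^{1/p}\ge4w(V_1)$. In this case \eqref{eq:caseB} forces $|\Delta_1|$ or $|\Delta_2|$ to exceed $|V_1-V_2|/5$. Applying \eqref{eq:deviation}, and then $2h_jh_{j'}\le h_j^2+h_{j'}^2$, we get
\[
 \Sigma_2\le C\sum_{j,j'}\frac{h_jh_{j'}}{(1+|j-j'|)^p}\le C\sum_jh_j^2<\infty.
\]
Borel--Cantelli completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as-agree}(b)]
We adapt the independent events used to study ties for a record; see \cite[Section~2.A]{EK}. Let $\mathcal P_j$ be the iid sequence of episodes deeper than $j^2$, in order of appearance. Let $\mathcal E_j$ be the event that its first two terms have depth at most $(j+1)^2$, and that the one ranked first by depth is strictly shorter than the other. On $\mathcal E_j$ we have $R_n>1$ at the index $n$ of the second term. This index tends to infinity with $j$.

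The sequence $\mathcal P_{j+1}$ is obtained by deleting terms from $\mathcal P_j$, and it is independent of the positions and values of the deleted terms. These determine $\mathcal E_j$, while $\mathcal P_{j+1}$ determines all later events. The $\mathcal E_j$ are therefore independent.

With $m=\lfloor j^2/\mu\rfloor$, consider
\[
 B_j^+=\Bigl\{\inf_iS_i\ge0,\ \max_{i\le m}S_i\le j^2\Bigr\},\qquad
 B_j^-=\Bigl\{\inf_iS_i\ge0,\ S_m\ge(j+1)^2\Bigr\}.
\]
The event $\{\inf_iS_i\ge0\}$ has probability $p_*>0$, and it can be approximated by events depending on finitely many increments. The central limit theorem and \eqref{eq:reversal} thus give $\Pp(B_j^+)\to p_*/2$ and $\Pp(B_j^-)\to p_*\Pb(2\sqrt\mu/\sigma)$.

An initial loss $v\in(j^2,(j+1)^2]$ followed by a path in $B_j^\pm$ produces depth exactly $v$. The duration exceeds $m+1$ for $B_j^+$ and is at most $m+1$ for $B_j^-$. Given two such initial losses, attach $B_j^-$ to the larger, or to the earlier in a tie, and attach $B_j^+$ to the other. By \eqref{eq:H-tail}, for large $j$,
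\[
 \Pp(\mathcal E_j)\ge\Pp(B_j^+)\Pp(B_j^-)\Bigl(\frac{h_j\Fb(j^2)}{q\,\Pp(H>j^2)}\Bigr)^2\ge ch_j^2.
\]
The second Borel--Cantelli lemma applies.
\end{proof}

\subsection{Eventual separation}
Define
\[
 \rho(h,l)=\max\bigl(\Pp(H\ge h),\,\Pp(L\ge l)\bigr),\qquad \Lambda=\Ee\frac1{\rho(H,L)}.
\]
The next lemma is a version of the Goldie--Resnick criterion~\cite{GR}. We include a proof that covers lists and ties.

\begin{lemma}\label{lem:records}
If $\Lambda<\infty$, then for every $k$ the leading $k$-lists are eventually disjoint almost surely. If $\Lambda=\infty$, then $R_n=1$ infinitely often almost surely.
\end{lemma}
\begin{proof}
If episode $i$ ever belongs to both lists, it does so at $n=i$. The probability of this is at most the expectation of $\Pp(\mathrm{Bin}(i-1,\rho)<k)$ evaluated at $\rho=\rho(H,L)$. These bounds sum to $k\Lambda$. If $\Lambda<\infty$, only finitely many episodes ever belong to both lists. Each of them eventually leaves the depth list, since $H$ is unbounded.

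Suppose that $\Lambda=\infty$. Let $\mathcal B_i$ be the event that episode $i$ is strictly deeper and strictly longer than all earlier ones. Given $(H_i,L_i)$, each earlier episode prevents this with probability at most $2\rho(H_i,L_i)$. Hence $\sum_i\Pp(\mathcal B_i)\ge\Lambda/2=\infty$. For $i<j$, comparing episode $j$ only with episodes $i+1,\ldots,j-1$ gives $\Pp(\mathcal B_i\cap\mathcal B_j)\le\Pp(\mathcal B_i)\Pp(\mathcal B_{j-i})$. The Kochen--Stone inequality~\cite{KS} yields
\[
 \Pp(\mathcal B_i\text{ infinitely often})\ge\limsup_n\frac{(\sum_{i\le n}\Pp(\mathcal B_i))^2}{\sum_{i,j\le n}\Pp(\mathcal B_i\cap\mathcal B_j)}\ge\frac12.
\]
On $\mathcal B_i$ we have $R_i=1$. The event that both sample maxima diverge and $R_n=1$ infinitely often is invariant under finite permutations of the episodes. By the Hewitt--Savage law it has probability one.
\end{proof}

To evaluate $\Lambda$ we need Gaussian bounds in the range of moderate deviations.

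\begin{lemma}\label{lem:moderate}
Assume $\kappa>0$ and $\Ee|X|^3<\infty$. For $m=\lfloor x/\mu\rfloor$ and $x/2\le y\le2x$,
\begin{equation}\label{eq:moderate}
 \frac12\Pb\Bigl(\frac{x-y}{\varsigma(x)}\Bigr)-\nu(x)\le g_m(y)\le2\Pb\Bigl(\frac{x-y}{\varsigma(x)}\Bigr)+\nu(x).
\end{equation}
\end{lemma}
\begin{proof}
We first show, by Cram\'er's method, that for each $A$,
\begin{equation}\label{eq:cramer}
 \Pp(Z_m+\mu m>z\sigma\sqrt m)\sim\Pb(z)\qquad\text{uniformly in }z\le A\sqrt{\log m}.
\end{equation}
For $z\le1$ this is the central limit theorem. For $z>1$, discard the event that one of the $m$ losses exceeds $m^{1/4}$, whose probability is negligible. Tilt $Y+\mu$ on $\{Y\le m^{1/4}\}$ by $\theta=z/(\sigma\sqrt m)$.

The tilting factor is bounded. The normalizing constant is therefore $1+\sigma^2\theta^2/2+O(\theta^3)$. The tilted law has mean $\sigma^2\theta+O(\theta^2)$, variance $\sigma^2+O(\theta)$ and bounded third absolute moment. By the Berry--Esseen theorem, the tilted distribution function of $(Z_m+\mu m)/(\sigma\sqrt m)-z$ is within $O(m^{-1/2}\log m)$ of $\Phi$. Undoing the tilt gives the probability
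\[
 e^{-z^2/2+o(1)}\bigl(\Ee[e^{-zG};G>0]+O(m^{-1/2}\log m)\bigr).
\]
Since $\Ee[e^{-zG};G>0]=e^{z^2/2}\Pb(z)\ge c/z$, this proves \eqref{eq:cramer}.

Now put $z=(x-y)/\varsigma(x)$. The shifts in \eqref{eq:kernel} change the standardized level by $O(x^{-1/4})$. For $z\le A\sqrt{\log x}$ this changes $\Pb(z)$ by a factor $1+o(1)$, and \eqref{eq:moderate} follows in this range. For larger $z$, monotonicity shows that $g_m(y)$ and $\Pb(z)$ are $O(x^{-A^2/2})$. As $A$ is arbitrary, the error is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as-separate}]
If $\kappa<1/2$, then $\lambda(x)\to0$ and the integral diverges. Theorem~\ref{thm:criterion} gives $\Pp(R_n=1)\to1$, so $R_n=1$ infinitely often almost surely. Assume from now on that $\kappa\ge1/2$. Since $|r'(x)|\le Cr(x)/x$, for $|y-x|\le Ca(x)\log x$ we have
\begin{equation}\label{eq:local}
 Q(y)-Q(x)=r(x)(y-x)+o(1),\qquad \lambda(y)=\lambda(x)\bigl(1+O(x^{-1/4})\bigr).
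\end{equation}

Put $\lh(v)=\min(\lambda(v),4\sqrt{\log v})$ and
\[
 \Lambda'=\int^\infty\Pb\bigl(\lh(v)/2\bigr)\frac{F(dv)}{\Fb(v)}.
\]
On each interval $\{l<Q(v)\le l+1\}$, both $F(dv)/\Fb(v)$ and $r(v)\,dv$ have mass of order one. By \eqref{eq:local}, $\Pb(\lh/2)$ varies there by a bounded factor. The set where $\lh<\lambda$ contributes a finite amount under either measure, because $\Pb(2\sqrt{\log v})\le v^{-2}$. Thus $\Lambda'<\infty$ is equivalent to \eqref{eq:test}. By Lemma~\ref{lem:records}, it remains to show that $\Lambda$ and $\Lambda'$ are finite together.

\emph{Upper bound on $\Lambda$.} By \eqref{eq:H-tail}, the episodes that are not simple contribute at most
\[
 C+C\sum_le^l\,\Pp(Q(H)>l,\,\cS^c)<\infty.
\]
Bounded values of $H$ also contribute a finite amount. Fix a large $v$, and abbreviate $\lh=\lh(v)$ and $\varsigma=\varsigma(v)$. Let $0\le z\le\lh/2$ and $x=v+z\varsigma$. Integrate the lower bound in \eqref{eq:moderate} over $x-(\lh+1)\varsigma<y\le2x$, where the Gaussian term dominates $\nu(x)$. Since $\varsigma(x)\ge\varsigma$ and $\Fb(2x)=o(\Fb(x))$, Fubini's theorem gives
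\[
 \Pp(\mu L>x)\ge c\,\Ee\bigl[\Fb(x-\varsigma G);\ \lh\le G\le\lh+1\bigr].
\]
Here $x-\varsigma G=v-(G-z)\varsigma\le v$. Concavity of $Q$ and $\lambda(v)\ge\lh$ give $\Fb(x-\varsigma G)\ge c\Fb(v)e^{\lh(G-z)}$. Therefore
\[
 \Pp(\mu L>v+z\varsigma)\ge c\Fb(v)e^{\lh^2/2-\lh z},\qquad0\le z\le\lh/2.
\]

For a simple episode with $V=v$, put $\xi=(\mu L-v)/\varsigma$. The last bound and \eqref{eq:H-tail} show that
\[
 \frac1{\rho(H,L)}\le\frac C{\Fb(v)}\min\bigl(1,e^{\lh\xi^+-\lh^2/2}\bigr).
\]
For $0\le z\le\lh/2$, we have $\varsigma(v+z\varsigma)/\varsigma=1+O(z/\sqrt v)$, so \eqref{eq:moderate} gives
\begin{equation}\label{eq:xi}
 c\,\Pb(z)F(dv)\le\Pp(\cS,\,V\in dv,\,\xi>z)\le C\,\Pb(z)F(dv).
\end{equation}
Integrating by parts in $z$, the simple episodes with $V\in dv$ contribute at most
\[
 C\Bigl(e^{-\lh^2/2}+\Ee\min\bigl(1,e^{\lh G-\lh^2/2}\bigr)\Bigr)\frac{F(dv)}{\Fb(v)}
\]
to $\Lambda$. The expectation equals $2\Pb(\lh/2)$, and $e^{-\lh^2/2}\le C\Pb(\lh/2)$. Hence $\Lambda\le C+C\Lambda'$.

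\emph{Lower bound on $\Lambda$.} We claim that
\begin{equation}\label{eq:L-upper}
 \Pp(\mu L>x)\le C\Fb(x)e^{\lambda(x)^2/2}\qquad\text{whenever }\lambda(x)\le5\sqrt{\log x}.
\end{equation}
For $m=\lfloor x/\mu\rfloor$, \eqref{eq:D2} bounds $D$ by a fixed power of $x$. Take $t=A\log x$ with $A$ large. By \eqref{eq:trunc-L}, the episodes with $V\le v_t$ contribute $O(\Fb(x))$. By \eqref{eq:V}, so do those with $V>2x$, and those with $V>v_t$ that are not simple. For the remaining episodes, \eqref{eq:moderate} and \eqref{eq:local} give the bound
\[
 C\,\Ee\Fb\bigl(\max(v_t,\,x-\varsigma(x)G)\bigr)+\nu(x)\Fb(v_t)\le C\Fb(x)\,\Ee e^{\lambda(x)G^+}.
\]
This proves \eqref{eq:L-upper}.

Now let $\lambda(v)\le4\sqrt{\log v}$, and put
\[
 x=v+\lambda(v)\varsigma(v)/2=v+\lambda(v)^2a(v)/2.
\]
By \eqref{eq:local} and \eqref{eq:L-upper}, $\Pp(\mu L>x)\le C\Fb(v)$. An episode with $V=v$ and $\mu L>x$ therefore has $\rho(H,L)\le C\Fb(v)$. Applying \eqref{eq:xi} with $z=\lambda(v)/2$ gives
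\[
 \Lambda\ge c\int^\infty\ind_{\{\lh(v)=\lambda(v)\}}\Pb\bigl(\lh(v)/2\bigr)\frac{F(dv)}{\Fb(v)}\ge c\Lambda'-C.\qedhere
\]
\end{proof}

\section{Deterministic observation horizons}\label{sec:calendar}

Let $K_N$ be the number of episodes completed by time $N$, and put $n(N)=\lfloor N/\ccyc\rfloor$. The renewal strong law gives $K_N/n(N)\to1$ almost surely. Ranks and lists may be defined arbitrarily while too few episodes have been completed.

\begin{corollary}[Ranks at a fixed horizon]\label{cor:calendar}
Theorems~\ref{thm:criterion}, \ref{thm:as-agree} and~\ref{thm:as-separate} hold with $K_N$ in place of $n$, as $N\to\infty$. The rank limits in Theorem~\ref{thm:rank} hold with $R_{K_N}$ and $\lambda_{n(N)}$ in place of $R_n$ and $\lambda_n$.
\end{corollary}
\begin{proof}
The sequence $K_N$ increases through all positive integers, so the almost-sure statements carry over directly.

For the others we use the bracketing argument of \cite[Section~6]{Wu}. Let $n_\pm=\lfloor(1\pm\delta)n(N)\rfloor$. By exchangeability, episode $i$ enters a given leading $k$-list with probability at most $k/i$. Both lists are thus constant on $[n_-,n_+]$, except with probability at most $2k\log\frac{1+\delta}{1-\delta}+o(1)$. Letting $\delta\downarrow0$, the lists at $K_N$ and at $n(N)$ coincide with probability tending to one. Since $n(N)$ also runs through all positive integers, this transfers Theorems~\ref{thm:criterion} and~\ref{thm:rank}(a).

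If the deepest episode does not change on $[n_-,n_+]$ and $K_N$ lies in that interval, then $R_{n_-}\le R_{K_N}\le R_{n_+}$. Since $\lambda_{n_\pm}\sim\lambda_{n(N)}$ when $\kappa>0$, Theorem~\ref{thm:rank}(b) transfers as well.
\end{proof}

\section{Conclusion}

Within the class \eqref{ass:R}, the deepest drawdown is the longest with probability tending to one exactly when the fluctuations during a recovery are small compared with the gaps between the largest losses. Under finite variance, the ratio $\lambda$ of these two scales determines the limiting rank and the overlap of growing lists. Almost-sure agreement and almost-sure separation are stronger properties, each with its own test. For Weibull losses their thresholds are the shapes $1/4$ and $1/2$.

Nearly exponential tails such as $e^{-x/\log x}$ lie outside \eqref{ass:R} and are not treated here. We have also not determined the exact almost-sure tests when the variance is infinite.

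\end{document}
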